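\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Monodromy of abelian varieties via compact groups]{The $p$-adic monodromy of abelian varieties over function fields via compact groups}
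\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of P\'al's theorems on the overconvergent Dieudonn\'e module of an abelian scheme over a curve over a finite field: the isogeny theorem, semi-simplicity, and the independence of $l$, including $l=p$, of the connected monodromy group and its representation. We derive all three from Zarhin's $l$-adic theorem, using the trace formula and Poincar\'e duality. Neither the Langlands correspondence nor any bound on the weights of cohomology with coefficients is needed. The argument includes a proof of the Larsen--Pink theorem on dimension data in the irreducible case which does not use the classification of root systems.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite field $\F_q$ of characteristic $p$ and a smooth, geometrically connected curve $U$ over it, with function field $L$. Write $\Q_q$ for the unramified extension of $\Q_p$ with residue field $\F_q$. An abelian scheme $A$ over $U$ has an overconvergent Dieudonn\'e module $D^{\dagger}(A)$ (see 4.3--4.8 of \cite{KT}), which belongs to the $\Q_p$-linear category of overconvergent $F$-isocrystals on $U$ for the $p$-power Frobenius. We take $D^{\dagger}$ to be contravariant. The covariant version is obtained by passing to the dual abelian scheme, which is isogenous to $A$, so nothing depends on this convention. The purpose of this note is to give a simpler proof of the following results of P\'al \cite{Pal}.

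\begin{thm}\label{isogeny} For all abelian schemes $A$ and $B$ over $U$ the natural map
$$\Hom(A,B)\otimes\Q_p\longrightarrow\Hom(D^{\dagger}(B),D^{\dagger}(A))$$
is bijective.
\end{thm}

\begin{thm}\label{semisimple} For every abelian scheme $A$ over $U$ the object $D^{\dagger}(A)$ is semi-simple.
\end{thm}

Each of these is proved twice in \cite{Pal}. The first is deduced from de Jong's theorem \cite{dJ}, and also from Zarhin's theorem by means of a cycle class map and the $p$-adic theory of weights. The second is deduced from the semi-simplicity theorem of Abe and Caro \cite{AC}, and also from a study of heights and semi-stable $p$-divisible groups. Here both will follow from one orthogonality relation.

Now choose a point $x\in U(\F_{q^n})$. Let $V_p(A)$ be the fibre of $D^{\dagger}(A)$ at $x$, a vector space over $k_p=\Q_{q^n}$. Let $G_p\subseteq\GL(V_p(A))$ be the group of tensor automorphisms of the fibre functor at $x$ on the Tannakian category generated by $D^{\dagger}(A)$.

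\begin{cor}\label{reductive} The group $G_p$ is reductive.
\end{cor}

For a prime $l\neq p$ put $k_l=\Q_l$, let $V_l(A)$ be the rational $l$-adic Tate module of $A_L$, and let $G_l\subseteq\GL(V_l(A))$ be the Zariski closure of the image of the absolute Galois group of $L$. The superscript $o$ will denote identity components.

\begin{thm}\label{independence} There are a number field $K$, a split connected reductive group $\mathcal G$ over $K$ and a $K$-linear representation $V$ of $\mathcal G$ with the following property. For every prime $l$, including $p$, and every place $\lambda$ of $K$ above $l$, the completion $K_{\lambda}$ contains $k_l$, and
$$(\mathcal G,V)\otimes_KK_{\lambda}\cong(G_l^o,V_l(A))\otimes_{k_l}K_{\lambda}$$
as groups equipped with a representation.
\end{thm}

The 2015 version of \cite{Pal} has ``semi-simple'' in place of ``reductive'' here. This is a slip, because $G_l^o$ contains the homotheties (Lemma \ref{homotheties}). The statement for the derived groups, which are semi-simple, follows from the one above.

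The earlier proofs of Theorem \ref{independence} known to us go through the Langlands correspondence. P\'al's uses Chin's theorem \cite{Ch}, which rests on \cite{La}, together with $p$-adic weights, the crystalline Chebotar\"ev theorem of \cite{HP}, and a theorem of Larsen and Pink \cite{LP1}, \cite{LP2} whose proof depends on the classification of root systems. D'Addezio \cite{DA} dispenses with \cite{HP} and treats general compatible systems on smooth varieties, using the companions of Lafforgue and Abe \cite{Abe}, Frobenius tori and Chin's reconstruction theorem. Drinfeld \cite{Dr} uses companions to compare the full monodromy groups over algebraically closed fields.

We keep the plan of \cite{LP2}, which P\'al also follows: cut the cohomology of $A$ into irreducible pieces with endomorphisms, and recognise the group from the poles of $L$-functions. There are two simplifications. First, we attach to each $l$ a compact group, and show by a positivity argument that all these groups have the same Sato--Tate measure. This measure detects irreducibility, dimension and connectedness, so we need no weight bounds, geometric monodromy groups or unit-root isocrystals. Second, we recover the root system from just the root lattice and the half sum of the positive roots (Proposition \ref{roots}). Apart from the Tannakian formalism and textbook facts on Lie groups, algebraic groups and function fields, we use only Theorems \ref{trace}, \ref{weil} and \ref{zarhin} below. No result of \cite{Pal} is used.

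\begin{cont} The second section sets up the notation and states the results which we quote. In the third we prove an equidistribution theorem, and in the fourth we deduce Theorems \ref{isogeny} and \ref{semisimple} from it. The fifth section is pure group theory. Theorem \ref{independence} is proved in the sixth.
\end{cont}

\section{Coefficient objects and their $L$-functions}

\begin{notn}\label{categories} We regard $U$ as a smooth connected curve over $\F_p$. Geometric connectedness will play no role, so everything below applies to the connected finite \'etale covers of $U$, too. Let $|U|$ be the set of closed points, and for $y\in|U|$ let $q_y=p^{\deg y}$ be the order of the residue field. Recall that the zeta function $Z(U,t)$ has a simple pole at $t=1/p$.

For every prime $l$ we identify $\Qb_l$ with $\C$ by a field isomorphism. An $l$-adic {\it object} is a lisse Weil $\Qb_l$-sheaf on $U$ if $l\neq p$, and an overconvergent $F$-isocrystal on $U$ with coefficients in $\Qb_p$ if $l=p$. In the first case we call it {\it \'etale}. For each $l$ the objects form a neutral Tannakian category over $\C$ (see section 9 of \cite{Ke2}, or \cite{DA}). So an object $\M$ of rank $d$ has a monodromy group $G(\M)\subseteq\GL_d(\C)$, well-defined up to conjugacy, whose representations correspond to the objects of the Tannakian category generated by $\M$. This group is reductive exactly when $\M$ is semi-simple. In general its quotient by the unipotent radical is the group of the semi-simplification $\M^{ss}$. The group of a pull-back of $\M$ is a closed subgroup of $G(\M)$. Extension of coefficients to $\Qb_l$ commutes with the formation of $\Hom$ and of monodromy groups (see 3.10--3.11 of \cite{DM}).
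\end{notn}

\begin{defn} The Frobenius at $y\in|U|$ is an automorphism of the fibre functor at $y$, so it gives a conjugacy class $\Frob_y$ in $G(\M)$. (In the \'etale case we use the geometric Frobenius.) Put
$$L(\M,t)=\prod_{y\in|U|}\det(1-t^{\deg y}\Frob_y|\M)^{-1}.$$
Two objects, possibly for different primes, are {\it compatible} if for every $y$ the characteristic polynomials of $\Frob_y$ on them agree in $\C[t]$. An object has {\it weight} $w$ if for every $y$ all eigenvalues of $\Frob_y$ have absolute value $q_y^{w/2}$. Both notions are preserved by pull-back and semi-simplification. For $c\in\C^*$ let $\mathbf 1_c$ be the constant object of rank one on which $\Frob_y$ acts by $c^{\deg y}$, and put $\mathbf 1=\mathbf 1_1$. If $\M$ has weight $w$, then its {\it normalisation} $\M\otimes\mathbf 1_{p^{-w/2}}$ has weight zero.
\end{defn}

Let $H^i(\M)$ and $H^i_c(\M)$ denote the \'etale cohomology of $U\otimes_{\F_p}\overline{\F}_p$, or the rigid cohomology of $U$, with coefficients in $\M$. They carry a linear Frobenius $F$. By construction $H^0_c(\M)\subseteq H^0(\M)$, and the $c$-eigenspace of $F$ on $H^0(\M)$ is $\Hom(\mathbf 1_c,\M)$.

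\begin{thm}[Trace formula and duality]\label{trace} These spaces are finite dimensional, and
$$L(\M,t)=\prod_{i=0}^2\det(1-tF|H^i_c(\M))^{(-1)^{i+1}}.$$
There is a perfect pairing between $H^2_c(\M)$ and $H^0(\M^{\vee})$ with $\langle Fa,Fb\rangle=p\langle a,b\rangle$.
\end{thm}
\begin{proof} For $l\neq p$ this is due to Grothendieck; see 1.4 of \cite{De}. For $l=p$ the formula is Th\'eor\`eme 6.3 of \cite{ES}, and finiteness and duality are proved in \cite{Cr} and \cite{Ke1}. For coefficients in $\Qb_p$ see Theorem 9.6 of \cite{Ke2}.
\end{proof}

We will only need the following consequence.

\begin{cor}\label{nopole} Let $\N\not\cong\mathbf 1$ be an irreducible object of weight zero. Then $L(\N,t)$ is a rational function with no pole at $t=1/p$.
\end{cor}
\begin{proof} If there were a pole, then $p$ would be an eigenvalue of $F$ on $H^0_c(\N)$ or on $H^2_c(\N)$. In the first case $\N\cong\mathbf 1_p$, which has weight two. In the second case $F$ fixes a non-zero vector of $H^0(\N^{\vee})$, so $\N\cong\mathbf 1$.
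\end{proof}

\begin{notn} For an abelian scheme $A$ over $U$ put $\HH_l(A)=V_l(A)^{\vee}\otimes_{\Q_l}\Qb_l$ if $l\neq p$, and $\HH_p(A)=D^{\dagger}(A)\otimes_{\Q_p}\Qb_p$. These are additive contravariant functors of $A$ which commute with finite \'etale base change. The fibre of $\HH_l(A)$ at $y$ is the first \'etale or crystalline cohomology of the fibre $A_y$, with scalars extended to $\Qb_l$. On it $\Frob_y$ acts as the Frobenius endomorphism $\pi_y$, a central element of $\End(A_y)$.
\end{notn}

\begin{thm}[Weil, Manin]\label{weil} The characteristic polynomial of an element of $\End(A_y)$ on the fibre of $\HH_l(A)$ at $y$ lies in $\Z[t]$ and is the same for all primes $l$, including $p$. For $\pi_y$ its roots have absolute value $q_y^{1/2}$.
\end{thm}
\begin{proof} See sections 19 and 21 of \cite{Mu}, and Chapter V of \cite{Dem} for $l=p$.
\end{proof}

\begin{thm}[Zarhin, Mori]\label{zarhin} For $l\neq p$ the object $\HH_l(A)$ is semi-simple, and the map $\End(A)^{op}\otimes\C\to\End(\HH_l(A))$ is bijective.
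\end{thm}
\begin{proof} As $U$ is a regular curve, $\End(A)=\End(A_L)$. So this is the theorem of \cite{Za1}. For all $p$, including $2$, see Chapter XII of \cite{MB} or \cite{Za2}.
\end{proof}

\section{Equidistribution of Frobenius classes}

\begin{defn} Let $\N$ be a semi-simple object of weight zero, and let $S(\N)$ be a maximal compact subgroup of $G(\N)$. It is Zariski dense in $G(\N)$. The two groups have the same representations and the same group of components, and the real dimension of the first is the complex dimension of the second. The semi-simple part of $\Frob_y$ generates a relatively compact subgroup of $G(\N)$, so it is conjugate to an element of $S(\N)$. We choose such an element $\theta_y$.
\end{defn}

The proof of the next theorem is a form of the argument of Hadamard and de la Vall\'ee-Poussin, as presented by Deligne in section 2.1 of \cite{De}. Finer equidistribution theorems for isocrystals, which use weights, can be found in section 10 of \cite{Cr} and in \cite{HP}.

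\begin{thm}\label{equidistribution} Let $\N$ be a semi-simple object of weight zero which is compatible with some \'etale object. Then for every continuous class function $f$ on $S=S(\N)$ we have
\begin{equation}\label{limit}
\lim_{s\to1^+}\frac{\sum_yf(\theta_y)q_y^{-s}}{\sum_yq_y^{-s}}=\int_Sf(g)\,dg,
\end{equation}
where $dg$ is the Haar measure of mass one.
\end{thm}
\begin{proof} For an irreducible representation $\tau$ of $S$ let $\chi_{\tau}$ be its character and $\N_{\tau}$ the corresponding object. Let $n_{\tau}\in\Z$ be the order of vanishing of $L(\N_{\tau},t)$ at $t=1/p$. Then $n_1=-1$, and $n_{\tau}\geq0$ for $\tau\neq1$ by Corollary \ref{nopole}. Take the logarithm of the Euler product at $t=p^{-s}$. Since $\sum_yq_y^{-2}$ converges, we get
$$\sum_y\chi_{\tau}(\theta_y)q_y^{-s}=n_{\tau}\log(s-1)+O(1)\qquad(s\to1^+).$$
So for $f=\chi_{\tau}$ the limit in (\ref{limit}) exists and equals $-n_{\tau}$. By the Peter--Weyl theorem the limit $\mu(f)$ exists for all $f$, and $\mu$ is a probability measure on the space of conjugacy classes of $S$. We have to show that $n_{\tau}=0$ for every $\tau\neq1$.

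Suppose that $n_{\tau}\geq1$. Let $\chi$ be the character of the tautological representation of $S$. The function $f_k=|1+\chi|^{2k}$ is a character; let $a_k(\sigma)\geq0$ be the multiplicity of $\sigma$ in it. Then
$$0\leq\mu(f_k)=a_k(1)-\sum_{\sigma\neq1}n_{\sigma}a_k(\sigma)\leq a_k(1)-n_{\tau}a_k(\tau).$$
Since $|1+\chi|$ attains its maximum only at the identity,
$$\frac{a_k(\tau)}{a_k(1)}=\frac{\int_Sf_k\overline{\chi}_{\tau}\,dg}{\int_Sf_k\,dg}\longrightarrow\dim\tau\qquad(k\to\infty).$$
Hence $n_{\tau}=\dim\tau=1$. So $\tau$ is a function of absolute value one with $\mu(\tau)=-1$, and therefore
\begin{equation}\label{minus}
\tau=-1\quad\text{on the support of }\mu.
\end{equation}
In particular $\mu(\tau^2)=1$, which forces $\tau^2$ to be trivial.

If $\N$ is \'etale, then $\tau$ is the character of a connected \'etale double cover $\widetilde U\to U$. So $L(\N_{\tau},t)=Z(\widetilde U,t)/Z(U,t)$ has order zero at $1/p$, a contradiction. This proves the theorem for \'etale objects.

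In general $\N$ is compatible with a semi-simple \'etale object $\N'$. By the case just proved, $\mu$ and the Haar measure of $S(\N')$ have the same push-forward under the map which sends a matrix to its characteristic polynomial. So the support of $\mu$ contains a class whose eigenvalues are all $1$. As $S$ is compact, this is the class of the identity, which contradicts (\ref{minus}).
\end{proof}

\begin{defn}\label{satotate} Let $H=\mathrm U(d_1)\times\cdots\times\mathrm U(d_r)$ be a product of unitary groups. The {\it Sato--Tate measure} of a closed subgroup $S\subseteq H$ is the push-forward of its Haar measure to the space of conjugacy classes of $H$. If $\N_1,\ldots,\N_r$ are semi-simple $l$-adic objects of weight zero and of ranks $d_1,\ldots,d_r$, we view $S(\bigoplus_j\N_j)$ as a subgroup of $H$ by choosing in the fibre of each $\N_j$ an orthonormal basis for an invariant hermitian form.
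\end{defn}

\begin{cor}\label{same} Let $\N_1,\ldots,\N_r$ be $l$-adic objects, where $l\neq p$, and let $\N'_1,\ldots,\N'_r$ be $l'$-adic objects, where $l'$ is any prime. Assume that all are semi-simple of weight zero, and that $\N_j$ is compatible with $\N'_j$ for every $j$. Then:
\begin{enumerate}
\item[$(i)$] $S(\bigoplus_j\N_j)$ and $S(\bigoplus_j\N'_j)$ have the same Sato--Tate measure in $H$;
\item[$(ii)$] $\dim\Hom(\N_i,\N_j)=\dim\Hom(\N'_i,\N'_j)$ for all $i$ and $j$.
\end{enumerate}
\end{cor}
\begin{proof} For every $y$ the elements $\theta_y$ of the two groups are conjugate in $H$, so $(i)$ follows from Theorem \ref{equidistribution}. For $(ii)$ integrate the class function $h\mapsto\overline{\mathrm{tr}(h_i)}\,\mathrm{tr}(h_j)$.
\end{proof}

Statements like $(ii)$ are familiar in the theory of companions, where they are deduced from weights; compare Tsuzuki's argument in A.4 of \cite{Abe}, and \cite{Ke3}.

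\section{The isogeny and semi-simplicity theorems via orthogonality}

\begin{notn} Let $A$ be an abelian scheme over $U$. Write the semi-simple algebra $\End(A)\otimes\C$ as $\prod_{j=1}^rM_{m_j}(\C)$, and choose an idempotent $e_j$ of rank one in the $j$-th factor. Let $\M_{j,l}$ be the image of $e_j$ acting on $\HH_l(A)$. For every prime $l$ the matrix units give an isomorphism
\begin{equation}\label{decomposition}
\HH_l(A)\cong\bigoplus_{j=1}^r\M_{j,l}^{\oplus m_j}.
\end{equation}
\end{notn}

\begin{prop}\label{pieces} For fixed $j$ the objects $\M_{j,l}$ have weight one and are compatible with each other. For fixed $l$, including $l=p$, they are irreducible and pairwise non-isomorphic.
\end{prop}
\begin{proof} For $k\geq0$ the trace of $\Frob_y^k$ on $\M_{j,l}$ is the trace of $e_j\pi_y^k\in\End(A_y)\otimes\C$ on the fibre of $\HH_l(A)$. So the first claim follows from Theorem \ref{weil}. For $l\neq p$ the second claim follows from Theorem \ref{zarhin}. Now part $(ii)$ of Corollary \ref{same}, applied to the normalisations, gives
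$$\dim\Hom(\M_{i,p}^{ss},\M_{j,p}^{ss})=\delta_{ij}.$$
Hence the $\M_{j,p}^{ss}$ are irreducible and pairwise non-isomorphic. An object with irreducible semi-simplification is itself irreducible, so we are done.
\end{proof}

\begin{proof}[Proof of Theorems \ref{isogeny} and \ref{semisimple} and of Corollary \ref{reductive}] By (\ref{decomposition}) and Proposition \ref{pieces} the object $\HH_p(A)$ is semi-simple, and its endomorphism algebra has dimension $\sum_jm_j^2$. The map $\End(A)^{op}\otimes\C\to\End(\HH_p(A))$ kills no $e_j$, so it is injective. By comparing dimensions it is bijective, and hence so is $\End(A)^{op}\otimes\Q_p\to\End(D^{\dagger}(A))$. Applying this to $A\times B$ we get Theorem \ref{isogeny}.

Let $\mathcal F$ be a sub-object of $D^{\dagger}(A)$. The restriction map $\Hom(D^{\dagger}(A),\mathcal F)\to\End(\mathcal F)$ becomes surjective over $\Qb_p$, so it is surjective, and $\mathcal F$ is a direct summand. This is Theorem \ref{semisimple}. Finally $G_p$ is reductive because its base change to $\Qb_p$ is $G(\HH_p(A))$.
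\end{proof}

\section{Compact groups with the same Sato--Tate measure}

\begin{notn} Root systems are reduced and lie in a Euclidean space, which they need not span. A root is {\it short} if it has the least length in its irreducible component, and {\it long} otherwise. Let $\rho$ be the half sum of a system of positive roots. Recall that $\rho$ has trivial stabiliser in the Weyl group, and that $2(\rho,\alpha)\geq(\alpha,\alpha)$ for every positive root $\alpha$, with equality if $\alpha$ is simple.
\end{notn}

The following lemma is well known.

\begin{lemma}\label{short} The short roots of a root system $\Phi$ generate the lattice $Q=\Z\Phi$. They are exactly the non-zero vectors of $Q$ which are not sums of strictly shorter vectors of $Q$.
\end{lemma}
\begin{proof} Suppose first that $\Phi$ is irreducible. The Weyl group acts irreducibly on the span of $\Phi$, so for every long root $\alpha$ there is a short root $\beta$ not orthogonal to it. Then $\langle\beta,\alpha^{\vee}\rangle=\pm1$, so $\alpha=\pm(\beta-s_{\alpha}\beta)$. Hence the short roots generate $Q$. Write a non-zero $v\in Q$ as a sum $\beta_1+\cdots+\beta_m$ of short roots with $m$ minimal. If $(\beta_i,\beta_j)<0$, then $\beta_i+\beta_j$ is zero or a short root, contrary to minimality. So $|v|^2\geq m|\beta_1|^2$. Thus $v$ is either a short root, or strictly longer than the short roots.

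In general $Q$ is the orthogonal sum of the lattices $Q_i$ of the irreducible components. By the above, a non-zero vector which is not a short root is a sum of short roots which are strictly shorter than it. On the other hand a vector strictly shorter than a short root $\beta\in Q_i$ has zero component in $Q_i$, so $\beta$ is not a sum of such vectors.
\end{proof}

\begin{prop}\label{roots} Let $\Phi$ and $\Phi'$ be root systems in the same Euclidean space, with Weyl groups $W$ and $W'$. Assume that $\Z\Phi=\Z\Phi'$, and that $\Phi$ and $\Phi'$ have systems of positive roots with the same half sum $\rho$. Then an element of the group generated by $W$ and $W'$ maps $\Phi$ onto $\Phi'$.
\end{prop}
\begin{proof} By Lemma \ref{short} the two systems have the same set $\Sigma$ of short roots. This set is a root system generating $Q=\Z\Phi$. Let $\Pi$ be its base for the positive system $\Sigma^+=\{\beta\in\Sigma\mid(\rho,\beta)>0\}$, and let $\Delta$ and $\Delta'$ be the bases of $\Phi$ and $\Phi'$. All three are $\Z$-bases of $Q$.

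A short root in $\Delta$ is not a sum of two positive roots, so it lies in $\Pi$. If $\alpha\in\Delta$ is long, then $s_{\alpha}$ preserves $\Sigma^+$, because it permutes the positive roots other than $\alpha$. So it permutes $\Pi$. A reflection which permutes a basis acts on it as a transposition, say of $\beta$ and $\beta'$. The vectors $\alpha$ and $\beta-\beta'$ are proportional and primitive in $Q$, so $\alpha=\pm(\beta-\beta')$. Join $\beta$ and $\beta'$ by a red edge. In the same way let the long roots in $\Delta'$ define blue edges on $\Pi$.

Let $B\subseteq\Pi$ be a connected component of the graph formed by the edges of both colours. The transpositions along the edges of a connected graph generate the symmetric group of its vertices. So every permutation of $B$ is induced by an element of $\langle W,W'\rangle$ fixing $\Pi\setminus B$, and in particular by an isometry. Hence there are $a,b>0$ such that $|\beta|^2=2a$ for all $\beta\in B$, and $|\beta-\beta'|^2=2b$ for all distinct $\beta,\beta'\in B$.

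Let $C\subseteq B$ be a connected component of the red graph, possibly a single vertex. The numbers $(\rho,\beta)$, for $\beta\in C$, have the following properties.
\begin{enumerate}
\item[$(a)$] They are distinct. Indeed the transposition of $\beta,\beta'\in C$ lies in $W$, and it is the reflection in $\beta-\beta'$. This reflection cannot fix $\rho$.
\item[$(b)$] At the two ends of a red edge they differ by $b$, since $2(\rho,\alpha)=|\alpha|^2$ for $\alpha\in\Delta$.
\item[$(c)$] The least of them is $a$. Indeed all are at least $a$, with equality on $C\cap\Delta$. If this set were empty, then the sum of the coordinates indexed by $C$ would be a non-zero linear form on $Q$ vanishing on the basis $\Delta$.
\end{enumerate}
Therefore $C=\{\beta_1,\ldots,\beta_k\}$ with $(\rho,\beta_i)=a+(i-1)b$, and the elements of $\Delta$ in the span of $C$ are
$$\beta_1,\quad\beta_2-\beta_1,\quad\ldots,\quad\beta_k-\beta_{k-1}.$$
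Every element of $\Delta$ occurs in such a list. The same description holds for $\Delta'$ and the blue components.

It follows that the number of red components in $B$ with at least $i$ vertices is the number of $\beta\in B$ with $(\rho,\beta)=a+(i-1)b$, and so is the number of blue ones. So some permutation of $B$ carries the red components onto the blue ones and preserves their numberings. The product of these permutations, over all $B$, is an element of $\langle W,W'\rangle$ which maps $\Delta$ onto $\Delta'$, and hence $\Phi$ onto $\Phi'$.
\end{proof}

For semi-simple groups the next theorem is due to Larsen and Pink (see \cite{LP1}, and Theorem 4.2 of \cite{LP2}). The reduction to the identity $P_{\Phi}=P_{\Phi'}$ below is theirs, as is the idea of comparing short roots. The leading term $2\rho$ is also used by Yu in \cite{Yu}. Proposition \ref{roots} takes the place of the case analysis.

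\begin{thm}\label{conjugate} Let $S$ and $S'$ be closed connected subgroups of $H=\prod_j\mathrm U(d_j)$ which act irreducibly on every $\C^{d_j}$. If they have the same Sato--Tate measure, then they are conjugate in $H$.
\end{thm}
\begin{proof} By comparing supports we see that $S$ and $S'$ meet the same conjugacy classes of $H$. Apply this to topological generators of maximal tori. We get that a maximal torus of either group is conjugate into one of the other, so we may assume that $S$ and $S'$ have a common maximal torus $T$. The finite group $\Gamma=N_H(T)/Z_H(T)$ contains both Weyl groups $W$ and $W'$. Give $X^*(T)\otimes\mathbb R$ a $\Gamma$-invariant inner product, and let $\Phi$ and $\Phi'$ be the two root systems in it. By conjugating $S'$ we are free to replace $\Phi'$ with any $\Gamma$-translate.

Consider the continuous real $\Gamma$-invariant function
$$P_{\Phi}=\frac1{|\Gamma||W|}\sum_{\gamma\in\Gamma}\prod_{\alpha\in\Phi}(1-e^{\gamma\alpha})$$
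on $T$. We claim that $P_{\Phi}=P_{\Phi'}$. Let $Y\subseteq T$ be closed and $\Gamma$-stable, and let $\widetilde Y$ be the union of its conjugates in $H$, a compact set. If $t$ generates $T$ topologically and $hth^{-1}\in Y$, then $h$ normalises $T$, and so $t\in Y$. Almost every element of $T$ is a topological generator, so $T\cap\widetilde Y$ differs from $Y$ by a null set. By Weyl's integration formula the measure of $S\cap\widetilde Y$ in $S$ is therefore $\int_YP_{\Phi}$. Hence $\int_Y(P_{\Phi}-P_{\Phi'})=0$. Taking for $Y$ the sets where $P_{\Phi}\geq P_{\Phi'}$ and where $P_{\Phi}\leq P_{\Phi'}$ proves the claim.

Choose systems of positive roots, with half sums $\rho$ and $\rho'$. By Weyl's denominator formula
$$\prod_{\alpha\in\Phi}(1-e^{\alpha})=\sum_{v,w\in W}\mathrm{sgn}(vw)\,e^{v\rho-w\rho}.$$
The longest exponents here are those with $w\rho=-v\rho$, that is, with $w=vw_0$, where $w_0$ is the longest element of $W$. They all come with the sign $\mathrm{sgn}(w_0)$, so they do not cancel in the sum over $\Gamma$. Thus the longest exponents in $P_{\Phi}$ form the $\Gamma$-orbit of $2\rho$. The same holds for $\Phi'$, so we may assume that $\rho=\rho'$.

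Next, $\Z\Phi$ is generated by the differences of two weights of $T$ on the same space $\C^{d_j}$. Indeed these differences lie in $\Z\Phi$ by irreducibility, and every root is such a difference because its root vector acts non-trivially on some $\C^{d_j}$. This description only involves $T$, so $\Z\Phi=\Z\Phi'$.

By Proposition \ref{roots} we may now assume that $\Phi=\Phi'$. The inner product determines the coroots, so $S$ and $S'$ have the same root datum. Hence there is an isomorphism $S\to S'$ which is the identity on $T$. It matches the characters of the two representations on $\C^{d_j}$, so these are unitarily equivalent for every $j$. In other words the isomorphism is conjugation by an element of $H$.
\end{proof}

The second half of the next proof adapts Serre's argument for groups of components in \cite{Se}. For more general results of this kind see \cite{AYY}.

\begin{lemma}\label{connected} Let $S$ and $S'$ be closed subgroups of $\mathrm U(d)$ with the same Sato--Tate measure. Then $\dim S=\dim S'$, and if $S$ is connected then so is $S'$.
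\end{lemma}
\begin{proof} The set of $g$ with $\|g-1\|\leq\epsilon$, for the Hilbert--Schmidt norm, is invariant under conjugation. Its measure in $S$ has order of magnitude $\epsilon^{\dim S}$ as $\epsilon\to0$. This gives the first claim.

Suppose that $S$ is connected and that $S'$ has a component $C$ not containing $1$. In some irreducible representation of $S'/S'^o$ the element $C$ has an eigenvalue $\zeta\neq1$. This representation occurs in the restriction to $S'$ of a representation $\sigma$ of $\mathrm U(d)$. The real analytic class function $g\mapsto\det(\sigma(g)-\zeta)$ vanishes on $C$, but not at $1$. So its zero set has positive measure in $S'$ and measure zero in $S$, a contradiction.
\end{proof}

\section{Independence of the monodromy groups}

\begin{lemma}\label{homotheties} Let $\M$ be an object of weight $w\neq0$ with normalisation $\N$. Then $G(\M)=\C^*\cdot G(\N)$.
\end{lemma}
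\begin{proof} The groups $G(\M)$ and $G(\N)$ are the images of $G(\N\oplus\mathbf 1_{p^{w/2}})$ under $(g,z)\mapsto zg$ and $(g,z)\mapsto g$. So $\C^*\cdot G(\M)=\C^*\cdot G(\N)$. Let $a_1,\ldots,a_d$ be the eigenvalues of some $\Frob_y$ on $\M$. The algebraic subgroup of $G(\M)$ generated by its semi-simple part is cut out of a diagonal torus by the relations $\prod a_i^{k_i}=1$ which hold among the $a_i$. Taking absolute values we see that $\sum k_i=0$ in every such relation. So $G(\M)$ contains $\C^*$.
\end{proof}

\begin{lemma}\label{cover} Let $\N_0$ be a semi-simple \'etale object of weight zero. There is a connected finite \'etale cover $\phi:U'\to U$ such that $G(\phi^*\N)=G(\N)^o$ for every semi-simple object $\N$ compatible with $\N_0$.
\end{lemma}
\begin{proof} Take the cover corresponding to the finite quotient $G(\N_0)/G(\N_0)^o$ of the fundamental group, so that $G(\phi^*\N_0)=G(\N_0)^o$. Apply Corollary \ref{same} and Lemma \ref{connected} over $U'$ and over $U$. They show that $G((\phi^*\N)^{ss})$ is connected, and that
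$$\dim G((\phi^*\N)^{ss})=\dim G(\phi^*\N_0)=\dim G(\N_0)=\dim G(\N).$$
But $G((\phi^*\N)^{ss})$ is the quotient of the subgroup $G(\phi^*\N)\subseteq G(\N)$ by its unipotent radical. So this radical is trivial, and $G(\phi^*\N)$ is a connected subgroup of full dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{independence}] We first compare the groups over $\C$. Let $\N_l$ be the normalisation of $\HH_l(A)$. By Proposition \ref{pieces} these objects are semi-simple and compatible. So Lemma \ref{cover} gives one cover $\phi:U'\to U$ with $G(\phi^*\N_l)=G(\N_l)^o$ for all $l$. By Proposition \ref{pieces} for the base change of $A$ to $U'$ we have
$$\phi^*\N_l\cong\bigoplus_j\N_{j,l}^{\oplus m_j},$$
where the $\N_{j,l}$ are irreducible of weight zero, and compatible for fixed $j$. The group $G(\phi^*\N_l)$ is $G(\bigoplus_j\N_{j,l})$, acting with the multiplicities $m_j$. So the groups $S(\bigoplus_j\N_{j,l})\subseteq H$ are connected and act irreducibly on every $\C^{d_j}$. They have the same Sato--Tate measure by Corollary \ref{same}, so they are conjugate by Theorem \ref{conjugate}. Taking Zariski closures and using Lemma \ref{homotheties}, we find that the linear groups
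$$G(\HH_l(A))^o=\C^*\cdot G(\phi^*\N_l)=G(\phi^*\HH_l(A))$$
are conjugate for all $l$.

For $l\neq p$ the fibre of $\HH_l(A)$ is dual to $V_l(A)\otimes\C$. This is harmless, because the Chevalley involution of a connected reductive group takes every representation to its dual. So the pairs $(G_l^o,V_l(A))$ all become isomorphic over $\C$.

Over a field of characteristic zero a split connected reductive group with a representation is determined by its root datum together with the multiset of weights, and it has a split model over $\Q$. Let $(\mathcal G,V)$ be such a model of our complex pair. It only remains to find a number field $K$ such that $K_{\lambda}$ contains $k_l$ and splits $G_l^o$ whenever $\lambda$ lies above $l$.

For the primes $l\neq p$ we use a single Frobenius element, in the spirit of \cite{Se} and \cite{Ch}. Let $\nu$ be the number of distinct weights of $V$, and fix a prime $l_0\neq p$. The elements of $G_{l_0}^o$ have at most $\nu$ distinct eigenvalues, and those with exactly $\nu$ form a non-empty open set. By the classical Chebotar\"ev theorem this set contains $\Frob_y$ for some $y\in|U'|$. Let $K$ contain the roots of the characteristic polynomial of $\pi_y$. For any $l\neq p$ the semi-simple part $g$ of $\Frob_y$ lies in $G_l^o(\Q_l)$, and hence in a maximal torus $T$ defined over $\Q_l$. By Theorem \ref{weil} it has $\nu$ distinct eigenvalues, all in $K$. As $T$ has just $\nu$ weights on $V_l(A)$, its weight spaces are the eigenspaces of $g$. These are defined over $K_{\lambda}$, so $T$ splits over $K_{\lambda}$.

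Finally choose a finite Galois extension of $\Q_p$ which contains $k_p$ and splits $G_p^o$. By Krasner's lemma it is the splitting field over $\Q_p$ of a polynomial with rational coefficients. Adjoining the roots of this polynomial to $K$ takes care of the places above $p$.
\end{proof}

\begin{rem} In Theorem 8.23 of \cite{Pal} the analogous statement is proved for any semi-simple pure compatible system $\{\M_{\lambda}\}$ over a number field $E$, using Abe's theorem. Our argument covers this case if we grant the same input: by \cite{La} and \cite{Abe}, an irreducible \'etale object has a compatible $l$-adic object for every $l$ and every identification $\Qb_l\cong\C$. Indeed, identify each $\overline E_{\lambda}$ with $\C$ over a fixed embedding of $E$. Normalise the $\M_{\lambda}$ and pull them back to the cover of Lemma \ref{cover}; by that lemma they stay semi-simple. Decompose one \'etale member into irreducible objects. By part $(ii)$ of Corollary \ref{same} the objects compatible with these are irreducible, and they decompose the other members with the same multiplicities. This replaces Proposition \ref{pieces}. The rest of the proof is the same, with $K\supseteq E$ and finitely many groups to split above $p$; in weight zero Lemma \ref{homotheties} is not needed.
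\end{rem}

\begin{thebibliography}{AYY}

\bibitem[Abe]{Abe} T. Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. \textbf{31} (2018), 921--1057.

\bibitem[AC]{AC} T. Abe and D. Caro, \emph{Theory of weights in $p$-adic cohomology}, Amer. J. Math. \textbf{140} (2018), 879--975.

\bibitem[AYY]{AYY} J. An, J.-K. Yu and J. Yu, \emph{On the dimension datum of a subgroup and its application to isospectral manifolds}, J. Differential Geom. \textbf{94} (2013), 59--85.

\bibitem[Ch]{Ch} C. Chin, \emph{Independence of $\ell$ of monodromy groups}, J. Amer. Math. Soc. \textbf{17} (2004), 723--747.

\bibitem[Cr]{Cr} R. Crew, \emph{Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998), 717--763.

\bibitem[DA]{DA} M. D'Addezio, \emph{The monodromy groups of lisse sheaves and overconvergent $F$-isocrystals}, Selecta Math. \textbf{26} (2020); arXiv:1711.06669.

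\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[DM]{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[Dem]{Dem} M. Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. \textbf{302}, Springer, 1972.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field}, Adv. Math. \textbf{327} (2018), 708--788.

\bibitem[ES]{ES} J.-Y. \'Etesse and B. Le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents. I}, Math. Ann. \textbf{296} (1993), 557--576.

\bibitem[HP]{HP} U. Hartl and A. P\'al, \emph{Crystalline Chebotar\"ev density theorems}, arXiv:1811.07084.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. \textbf{134} (1998), 301--333.

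\bibitem[KT]{KT} K. Kato and F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. \textbf{153} (2003), 537--592.

\bibitem[Ke1]{Ke1} K. S. Kedlaya, \emph{Finiteness of rigid cohomology with coefficients}, Duke Math. J. \textbf{134} (2006), 15--97.

\bibitem[Ke2]{Ke2} K. S. Kedlaya, \emph{Notes on isocrystals}, J. Number Theory \textbf{237} (2022), 353--394.

\bibitem[Ke3]{Ke3} K. S. Kedlaya, \emph{\'Etale and crystalline companions, I}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Article 20.

\bibitem[La]{La} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002), 1--241.

\bibitem[LP1]{LP1} M. Larsen and R. Pink, \emph{Determining representations from invariant dimensions}, Invent. Math. \textbf{102} (1990), 377--398.

\bibitem[LP2]{LP2} M. Larsen and R. Pink, \emph{Abelian varieties, $l$-adic representations, and $l$-independence}, Math. Ann. \textbf{302} (1995), 561--579.

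\bibitem[MB]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque \textbf{129} (1985).

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Pal]{Pal} A. P\'al, \emph{The $p$-adic monodromy group of abelian varieties over global function fields of characteristic $p$}, Doc. Math. \textbf{27} (2022), 1509--1579. Numbers refer to the arXiv version of December 2015.

\bibitem[Se]{Se} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, in \OE uvres, vol. IV, Springer, 2000.

\bibitem[Yu]{Yu} J. Yu, \emph{On the dimension datum problem and the linear dependence problem}, arXiv:1303.0811.

\bibitem[Za1]{Za1} Yu. G. Zarhin, \emph{Endomorphisms of abelian varieties over fields of finite characteristic}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 272--277.

\bibitem[Za2]{Za2} Yu. G. Zarhin, \emph{Abelian varieties over fields of finite characteristic}, Cent. Eur. J. Math. \textbf{12} (2014), 659--674.

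\end{thebibliography}
\end{document}
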